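\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Hloc}{\mathcal{H}^{loc}}
\newcommand{\HL}{\mathcal{H}^{L}}
\newcommand{\Lloc}{L^1_{loc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{When does the covariance of a random field decide whether its sample paths solve a linear PDE?}
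\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a centered measurable second order random field with covariance $k$, and let $L$ be a linear differential operator. Henderson, Noble and Roustant proved that the sample paths of $U$ are distributional solutions of $Lu=0$ if and only if the functions $k(x,\cdot)$ are, provided that the standard deviation of $U$ is locally integrable. We determine what holds without this assumption. For an arbitrary covariance, we give necessary and sufficient conditions for some, or for all, of the corresponding fields to solve the equation. We then classify the constant coefficient operators for which each half of the equivalence survives. The covariance condition alone forces the paths to be solutions exactly when $L$ is elliptic. It forces locally integrable paths to be solutions exactly when $L$ is a product of transport operators and of operators that are elliptic along nested subspaces. The converse implication, for locally integrable $k(x,\cdot)$, holds exactly when $L$ is a product of transport operators. For the 3D wave equation, an explicit example shows that the integrability assumption cannot be relaxed to weak $L^1$.
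\end{abstract}

\noindent\emph{Key words.} Second order random fields, Distributional solutions, Reproducing kernels, Hartogs phenomenon, Runge approximation.

\section{Introduction}

Random fields serve as priors for unknown functions. In physical problems the unknown often satisfies a partial differential equation (PDE)
\begin{equation}\label{eq:pde}
Lu:=\sum_{|\alpha|\le n}a_\alpha(x)\partial^\alpha u=0
\end{equation}
on a nonempty open set $\calD\subset\R^d$. Since priors are specified through their covariance, one wants to tell from the covariance whether the realizations obey \eqref{eq:pde}. We take real coefficients $a_\alpha\in C^{|\alpha|}(\calD)$ and set $L^*\varphi=\sum(-1)^{|\alpha|}\partial^\alpha(a_\alpha\varphi)$. A \emph{solution} is a function $u\in\Lloc(\calD)$ such that $\int uL^*\varphi=0$ for all $\varphi\in C_c^\infty(\calD)$.

By a \emph{field} we mean a real, jointly measurable, second order random field $(U(x))_{x\in\calD}$ on some complete probability space. Its \emph{kernel} is $k(x,y)=\E[U(x)U(y)]$, and we write $k_x=k(x,\cdot)$ and $\sigma(x)=k(x,x)^{1/2}$. For a centered field, $k$ is the covariance. If the mean $m$ is a solution, our results applied to $U-m$ are again statements about the covariance. We compare two properties:
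\begin{itemize}
\item[(S)] almost every sample path of $U$ is a solution;
\item[(K)] for every $x\in\calD$, the function $k_x$ is a solution.
\end{itemize}
The main result of Henderson, Noble and Roustant (\cite{HNR}, Proposition 3.5) is that
\begin{equation}\label{eq:HNR}
\text{if }\sigma\in\Lloc(\calD),\text{ then (S)}\iff\text{(K)}.
\end{equation}
The assumption on $\sigma$ allows the use of Fubini's theorem, but it is not needed to state (S) or (K). This article answers two questions. What replaces \eqref{eq:HNR} for an arbitrary kernel? For which constant coefficient equations can the assumption simply be deleted?

\subsection*{Related literature}
The equivalence \eqref{eq:HNR} is the distributional version of a result of \cite{GRD} on operators that act pointwise on the paths. For constant coefficient systems, kernels satisfying (K) are constructed in \cite{HLR}. Closed operators are exchanged with the first two moments in \cite{MS}, under Bochner integrability assumptions. The neighbouring question of the Sobolev regularity of the paths is studied in \cite{Hen}, and expansions of weakly differentiable fields are given in \cite{Rad}. A deterministic relative of \eqref{eq:HNR} appears in \cite{ABK}: an almost separably valued function which is harmonic when tested against a separating family of functionals is harmonic if and only if it has a locally integrable majorant. To our knowledge, \eqref{eq:HNR} is the most general comparison of (S) and (K) available so far.

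Property (K) says that $k$ solves the equation in each variable separately. For the Laplacian, if each $k_x$ is harmonic in the classical sense, then $k$ is locally bounded by Lelong's version \cite{Lel} of Hartogs' theorem; see also \cite{Sic}. Our positive results borrow from that theory the idea of playing polynomial approximation against polynomial growth. We need it for functions that are only defined almost everywhere (a.e.), and for operators that are not hypoelliptic. Our negative results use Runge approximation and a variant of H\"ormander's construction of null solutions (\cite{Hor}, Section 8.6).

\subsubsection*{Contribution and organisation of the paper}
Theorem \ref{thm:general} treats every operator \eqref{eq:pde} and every kernel. It characterizes (S) through the reproducing kernel Hilbert space (RKHS) of $k$, and it contains \eqref{eq:HNR}. Our main result, Theorem \ref{thm:class}, gives the exact class of constant coefficient operators for which each of the following implications holds for all fields.
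\begin{center}
\begin{tabular}{ll}
\toprule
Implication & Holds if and only if\\
\midrule
(S) $\Rightarrow$ (K) & $d=1$\\
(S) and all $k_x\in\Lloc$ $\Rightarrow$ (K) & $L$ is a product of transport operators\\
(K) $\Rightarrow$ (S) & $L$ is elliptic\\
(K) and paths in $\Lloc$ $\Rightarrow$ (S) & $L$ is a product of transport operators and\\
 & of operators elliptic along nested subspaces\\
\bottomrule
\end{tabular}
\end{center}
Section \ref{sec:back} collects the known facts that we use. The two theorems are proved in Sections \ref{sec:general} and \ref{sec:const}. Section \ref{sec:wave} gives an explicit example for the wave equation, and Section \ref{sec:ccl} lists the remaining questions.

\section{Background}\label{sec:back}

\subsection{Random fields}\label{sub:fields}
The word \emph{kernel} will always mean the kernel of some field. Let $\calH$ be the RKHS of $k$; we refer to \cite{BTA} for its basic properties. The functions $k_x$ span a dense subspace of $\calH$. We have $|h(x)|\le\|h\|_\calH\,\sigma(x)$, so convergence in $\calH$ implies pointwise convergence. The map
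\begin{equation}\label{eq:loeve}
L^2(\PP)\ni X\longmapsto \E[XU(\cdot)]
\end{equation}
is a contraction onto $\calH$. Hence $k$ and the elements of $\calH$ are Borel functions. Moreover $\calH$ is separable, because a jointly measurable $U$ only involves a countably generated $\sigma$-algebra of events. For any orthonormal basis $(e_n)$ of $\calH$ we have $k=\sum e_n\otimes e_n$ pointwise. Finite bases are padded with zeros.

Conversely, let $(f_n)_{n\ge1}$ be real Borel functions with $\sum f_n(x)^2<\infty$ for all $x$. Then $k=\sum f_n\otimes f_n$ is a kernel, and $a\mapsto\sum a_nf_n$ is a contraction from $\ell^2$ onto its RKHS. One field with this kernel is the Gaussian field $\sum\xi_nf_n$, set to $0$ where the series diverges, the $\xi_n$ being independent standard normal variables. Another is the centered field
\begin{equation}\label{eq:atoms}
U=\epsilon\,2^{N/2}f_N,\qquad \PP(N=n)=2^{-n},
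\end{equation}
where $\epsilon$ is a symmetric random sign independent of $N$. This is a classical way of realizing a covariance, see \cite{VTC}. Finally, if $h\in\calH$, then the kernel $k+h\otimes h$ has the same RKHS as $k$, with an equivalent norm.

\subsection{Constant coefficient operators}\label{sub:ops}
Let $Q\in\C[\zeta_1,\dots,\zeta_d]$ have degree $m\ge1$ and principal part $Q_m$. Set
\[
W(Q)=\{\nu\in\R^d:\nu\cdot\nabla Q\equiv0\}^\perp .
\]
This is the smallest subspace $W\subset\R^d$ such that $Q(\partial)$ only involves derivatives along $W$. As in \cite{DK}, we call $Q$ \emph{subspace elliptic} if $Q_m$ has no zero in $W(Q)\setminus\{0\}$. It is \emph{elliptic} if in addition $W(Q)=\R^d$. An irreducible $Q$ with $\dim W(Q)=1$ is a multiple of $w\cdot\zeta-c$, with $w\in\R^d\setminus\{0\}$ and $c\in\C$. We call it a \emph{transport factor}; it is subspace elliptic. Irreducibility is always understood over $\C$.

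\subsection{Tools from approximation theory}\label{sub:tools}
We use the Lax--Malgrange theorem in the following form (\cite{Hor}, Theorem 4.4.5). If $Q$ is elliptic on $\R^p$ and $O\subset\R^p$ is a bounded open set with connected complement, then every solution of $Q(\partial)u=0$ on $O$ is a locally uniform limit of smooth solutions on $\R^p$.

For an open cube $Y\subset\R^p$, let $Y_r=\{y+w: y\in Y,\ w\in\C^p,\ \max_i|w_i|<r\}$ and $\|f\|_r=\sup_{Y_r}|f|$. For every $\kappa>0$ there are $r',\varepsilon_0>0$ such that all polynomials $q$ of degree at most $n$ satisfy
\begin{equation}\label{eq:remez}
\|q\|_{r'}\le e^{\kappa n}\sup_Y|q|,\qquad
\sup_Y|q|\le e^{\kappa n}\sup_F|q|\quad\text{if } F\subset Y,\ |Y\setminus F|\le2\varepsilon_0 .
\end{equation}
The first bound is Bernstein's growth inequality \cite{DL}, applied in each variable. The second follows from the Remez inequality of Brudnyi and Ganzburg \cite{BG}. Its constant is $T_n(\frac{1+\lambda}{1-\lambda})$, where $T_n$ is the Chebyshev polynomial and $\lambda=(|Y\setminus F|/|Y|)^{1/p}$.

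\section{Arbitrary random fields under linear differential constraints}\label{sec:general}

In this section $L$ is any operator of the form \eqref{eq:pde}. Set
\[
\Hloc=\calH\cap\Lloc(\calD),\qquad \HL=\{h\in\calH: h\text{ is a solution}\}\subset\Hloc .
\]
Neither subspace need be closed in $\calH$.

\begin{theorem}[No integrability assumption]\label{thm:general}
Let $k$ be any kernel.
\begin{enumerate}
\item[1)] Some field with kernel $k$ satisfies \textup{(S)} if and only if $\HL$ is dense in $\calH$. Some field with kernel $k$ has almost surely (a.s.) locally integrable paths if and only if $\Hloc$ is dense. In both cases the field can be chosen centered.
\item[2)] Suppose that $\Hloc$ is dense. If $\HL=\Hloc$, then every field with kernel $k$ and a.s.\ locally integrable paths satisfies \textup{(S)}. If $\HL\ne\Hloc$, then some centered field with kernel $k$ has locally integrable paths which a.s.\ are not solutions.
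\item[3)] The following are equivalent: \textup{(a)} every field with kernel $k$ satisfies \textup{(S)}; \textup{(b)} some centered Gaussian field with kernel $k$ satisfies \textup{(S)}; \textup{(c)} \textup{(K)} holds and $\sigma\in\Lloc(\calD)$.
\end{enumerate}
\end{theorem}

Point 3 uses the next lemma, which is essentially known \cite{Raj}.

\begin{lemma}\label{lem:gauss}
If $U$ is a centered Gaussian field and $\sigma\notin\Lloc(\calD)$, then a.s.\ the paths of $U$ are not locally integrable.
\end{lemma}
\begin{proof}
Let $K$ be compact with $\int_K\sigma=\infty$, and suppose that $A=\{\int_K|U|\le M\}$ has positive probability for some $M$. Choose $c>0$ with $\PP(|\xi|<c)\le\PP(A)/2$ for a standard normal $\xi$. Then $\E[\one_A|U(x)|]\ge c\,\sigma(x)\PP(A)/2$ for all $x$. Integration over $K$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $U$ have kernel $k$ and a.s.\ locally integrable paths. We first make Fubini's theorem available by weighting the probability. Let $(K_j)$ be compact sets whose interiors increase to $\calD$, and choose $c_j>0$ with $\PP(\|U\|_{L^1(K_j)}>c_j)\le2^{-j}$. By the Borel--Cantelli lemma,
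\[
V=\Big(1+\sup_j\|U\|_{L^1(K_j)}/c_j\Big)^{-1}
\]
is a.s.\ positive, and $V\|U\|_{L^1(K_j)}\le c_j$. For a bounded random variable $X$, set $h_X=\E[XVU(\cdot)]$. Then $h_X\in\Hloc$ and
\begin{equation}\label{eq:hX}
\int h_XL^*\varphi=\E\Big[XV\int UL^*\varphi\Big],\qquad\varphi\in C_c^\infty(\calD).
\end{equation}
Since $V>0$, the variables $XV$ are dense in $L^2(\PP)$. By \eqref{eq:loeve}, the functions $h_X$ are dense in $\calH$.

1) If (S) holds, then $h_X\in\HL$ by \eqref{eq:hX}, so $\HL$ is dense. Conversely, if $\HL$ is dense, the Gram--Schmidt process gives an orthonormal basis of $\calH$ made of solutions, and we apply \eqref{eq:atoms} to it. The second statement is the case $L=0$.

2) Suppose that $\HL=\Hloc$. Then \eqref{eq:hX} vanishes for all $X$, so for each $\varphi$ we have $\int UL^*\varphi=0$ a.s. The space of test functions supported in $K_j$ is separable for the $C^n$ norm, and $\varphi\mapsto\int uL^*\varphi$ is continuous for this norm when $u\in\Lloc$. Hence one null set serves all $\varphi$, which is (S).

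If $\HL\ne\Hloc$, take an orthonormal basis $(e_n)_{n\ge0}$ of $\calH$ in $\Hloc$ with $e_0\notin\HL$. Set $U=\xi e_0+\epsilon2^{N/2}e_N$, with $(\epsilon,N)$ as in \eqref{eq:atoms} and $\xi$ an independent standard normal variable. This field has kernel $k$. Given $(\epsilon,N)$, at most one value of $\xi$ makes it a solution.

3) If $\sigma\in\Lloc$, then $\calH$ embeds continuously in $\Lloc$, so $\HL$ is closed. Also, by Tonelli's theorem, all fields with kernel $k$ have a.s.\ locally integrable paths. Thus (c) gives $\HL=\calH$, and (a) follows from Point 2. Section \ref{sub:fields} shows that (a) implies (b). Under (b), Lemma \ref{lem:gauss} gives $\sigma\in\Lloc$. Then $\HL$ is closed, and it is dense by Point 1, so (K) holds.
\end{proof}

A first consequence is that integrability on the diagonal can be replaced by integrability on $\calD\times\calD$.

\begin{proposition}\label{prop:L1}
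Suppose that $\calH\subset\Lloc(\calD)$, which is the case if $k\in\Lloc(\calD\times\calD)$. Then a field with kernel $k$ satisfies \textup{(S)} if and only if its paths are a.s.\ locally integrable and \textup{(K)} holds.
\end{proposition}
\begin{proof}
The inclusion $\calH\subset\Lloc$ has a closed graph, so it is continuous and $\HL$ is closed. Therefore (K), the density of $\HL$ and the equality $\HL=\Hloc$ are equivalent, and Theorem \ref{thm:general} applies. The sufficient condition is standard (compare \cite{CDT}). For $h\in\calH$, $K$ compact and $E=K\cap\{\sigma\le M\}$,
\[
\int_E|h|=\Big\langle h,\int_E\operatorname{sgn}h(x)\,k_x\,dx\Big\rangle_\calH\le\|h\|_\calH\Big(\iint_{K\times K}|k|\Big)^{1/2},
\]
and we let $M\to\infty$.
\end{proof}

\begin{example}
Let $L=\partial_2$ on $\R^2$, $I_n=(2^{-n-1},2^{-n})$ and $f_n(x)=2^nn^{-1}\one_{I_n}(x_1)$. Then $k=\sum f_n\otimes f_n$ is locally integrable and $\sigma$ is not. Proposition \ref{prop:L1} shows that every field with this kernel and locally integrable paths satisfies (S), whereas \eqref{eq:HNR} does not apply.
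\end{example}

\section{The case of constant coefficients}\label{sec:const}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $L=P(\partial)$, where $P$ is a nonconstant real polynomial, and let $\calD\subset\R^d$ be any nonempty open set.
\begin{enumerate}
\item[1)] \textup{(S)} implies \textup{(K)} for all fields if and only if $d=1$.
\item[2)] \textup{(S)} implies \textup{(K)} for all fields such that every $k_x$ is locally integrable if and only if all the irreducible factors of $P$ are transport factors. The same condition is necessary and sufficient for \textup{(S)} to depend only on the kernel, among fields with a.s.\ locally integrable paths.
\item[3)] \textup{(K)} implies \textup{(S)} for all fields if and only if $P$ is elliptic. In that case \textup{(K)} implies $\sigma\in L^\infty_{loc}(\calD)$. Otherwise the implication fails for a centered Gaussian field.
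\item[4)] \textup{(K)} implies \textup{(S)} for all fields with a.s.\ locally integrable paths if and only if every irreducible factor $Q$ of $P$ is subspace elliptic and those spaces $W(Q)$ which have dimension at least $2$ are totally ordered by inclusion.
\end{enumerate}
All the counterexamples can be taken centered.
\end{theorem}

Thus, if one only assumes that the paths and the functions $k_x$ are locally integrable, the equivalence of (S) and (K) holds exactly for products of transport operators. Among centered Gaussian fields, it holds with no assumption exactly for elliptic operators, by Point 3 and Theorem \ref{thm:general}.

\begin{example}
For the Laplace and Helmholtz operators with $d\ge2$, only the implications in Points 3 and 4 hold. For the wave operator in one space dimension, only those in Points 2 and 4 hold. All four fail for the heat and Klein--Gordon operators, and for the wave operator in two or more space dimensions. In $\R^3$, the implication in Point 4 holds for $(\partial_1^2+\partial_2^2)\Delta$. It fails for $(\partial_1^2+\partial_2^2)(\partial_2^2+\partial_3^2)$, although it holds for each of these two factors.
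\end{example}

\subsection{Sufficiency of the conditions}
Under (K), the elements of $\calH$ are limits of solutions, at a rate which is tied to the growth of these solutions. We record this in a definition, where $M$ is a differential operator with constant complex coefficients and $G$ is a bounded open set.

\begin{definition}\label{def:R}
A measurable function $h:G\to\C$ belongs to $\calR(M,G)$ if there is $\gamma>0$ with the following property. For every $\varepsilon>0$ there are a measurable set $E\subset G$ with $|G\setminus E|\le\varepsilon$, a constant $C$ and functions $v_j$ with $Mv_j=0$ on $G$, such that
\begin{equation}\label{eq:R}
\|v_j\|_{L^1(G)}\le C2^j,\qquad\|v_j-h\|_{L^1(E)}\le C2^{-\gamma j}\qquad(j\ge0).
\end{equation}
\end{definition}
It is essential that $\gamma$ does not depend on $\varepsilon$, and that $h$ is not required to be integrable. If $M$ is the identity, then $v_j=0$ and so $h=0$ a.e.

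\begin{lemma}\label{lem:tikhonov}
If \textup{(K)} holds, then $h\in\calR(L,G)$ for all $h\in\calH$ and all open $G\Subset\calD$.
\end{lemma}
\begin{proof}
We use Tikhonov regularization. For $A$ large, the set $E=\{x\in G:\sigma(x)\le A,\ \|k_x\|_{L^1(G)}\le A\}$ satisfies $|G\setminus E|\le\varepsilon$. The restriction map $T:\calH\to L^2(E)$ is bounded, and $T^*f=\int_Ef(x)k_x\,dx$. By Fubini's theorem, $T^*f$ is a solution on $G$ and $\|T^*f\|_{L^1(G)}\le A\|f\|_{L^1(E)}$. For $t>0$ put $f_t=(TT^*+t^2)^{-1}Th$. The spectral theorem gives $\|f_t\|_{L^2(E)}\le\|h\|_\calH/(2t)$, and we have $Th-TT^*f_t=t^2f_t$. So $v_j=T^*f_{2^{-j}}$ satisfies \eqref{eq:R} with $\gamma=1$.
\end{proof}

The next lemma is a two-constants inequality of classical type. Its point is that the exponent can be taken close to $1$.

\begin{lemma}\label{lem:two}
Let $Y\subset\R^p$ be an open cube, $r>0$ and $0<\theta<1$. There are $r'\in(0,r]$, $\varepsilon_0\in(0,|Y|/2)$ and $C$ such that
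\[
\|f\|_{r'}\le C\|f\|_{L^1(F)}^\theta\|f\|_r^{1-\theta}
\]
for all bounded holomorphic $f$ on $Y_r$ and all measurable $F\subset Y$ with $|Y\setminus F|\le\varepsilon_0$.
\end{lemma}
\begin{proof}
We may assume that $Y=(-1,1)^p$, $\|f\|_r=1$ and $0<a:=\|f\|_{L^1(F)}<1$. Since $Y_r$ contains a product of Bernstein ellipses, the coefficient of index $\alpha$ in the tensor Chebyshev expansion of $f$ is bounded by $2^pe^{-2b|\alpha|}$, for some $b=b(r)>0$. Take $r'$ and $\varepsilon_0$ from \eqref{eq:remez} with $\kappa=b(1-\theta)/2$, decreasing them if necessary. The sum $q_n$ of the terms with $|\alpha|\le n$ then satisfies $\|f-q_n\|_{r'}\le Ce^{-bn}$. By Markov's inequality, $|f|\le a/\varepsilon_0$ on $Y$ outside a set of measure at most $2\varepsilon_0$. Applying \eqref{eq:remez} to $q_n$ gives
\[
\|f\|_{r'}\le Ce^{2\kappa n}(a+e^{-bn}).
\]
It remains to choose $n=\lceil b^{-1}\log(1/a)\rceil$.
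\end{proof}

In the next two lemmas, $M=M_1\cdots M_\ell$, where $M_i=Q_i(\partial)$ and each $Q_i$ is subspace elliptic. We write $W_i=W(Q_i)$ and assume that $W_1=\R^p\times\{0\}$ is contained in every $W_i$. Points are written $(y,z)\in\R^p\times\R^{d-p}$, and $G'=Y\times Z\Subset G$ is an open cube. When $p=d$, the set $Z$ is a point of mass one.

\begin{lemma}\label{lem:analytic}
There are $C,r>0$ such that every $u\in L^1(G)$ with $Mu=0$ satisfies
\begin{equation}\label{eq:analytic}
\|\partial_y^\alpha u\|_{L^1(G')}\le(C|\alpha|)^{|\alpha|}\|u\|_{L^1(G)}\qquad(|\alpha|\ge1).
\end{equation}
For a.e.\ $z$, the function $u(\cdot,z)$ agrees a.e.\ on $Y$ with a holomorphic function on $Y_r$, and
\begin{equation}\label{eq:slices}
\int_Z\|u(\cdot,z)\|_r\,dz\le C\|u\|_{L^1(G)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<\delta\le1$. We claim that there are a distribution $F_i$ and a smooth function $\rho_i$ on $W_i$, both supported in the ball of radius $\delta$, with
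\begin{equation}\label{eq:param}
M_iF_i=\delta_0-\rho_i,\qquad\|\rho_i\|_{L^1(W_i)}\le C,\qquad\|\nabla\rho_i\|_{L^1(W_i)}\le C/\delta.
\end{equation}
Indeed, let $m=\deg Q_i$. The symbols $q_\delta$ of the operators $\delta^mQ_i(\partial/\delta)$ have bounded coefficients and a fixed elliptic principal part. Choose $\psi\in C_c^\infty(W_i)$ equal to $1$ on a large ball. Then $(1-\psi)/q_\delta$ is a symbol of order $-m$, uniformly in $\delta$. So its inverse Fourier transform $\Phi_\delta$ stays bounded in $C^\infty(W_i\setminus\{0\})$. If $\chi$ is a cutoff function supported in the unit ball and equal to $1$ near $0$, then $\delta_0-\delta^mQ_i(\partial/\delta)(\chi\Phi_\delta)$ stays bounded in $C_c^\infty$. A dilation by $\delta$ gives \eqref{eq:param}.

We view $F_i$ and $\rho_i$ as distributions on $\R^d$ carried by $W_i$. Let $u\in L^1(O)$ solve $Mu=0$ on an open set $O$, and let $O'$ be the set of points at distance more than $\ell\delta$ from the complement of $O$. On $O'$,
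\[
(\delta_0-\rho_1)*\dots*(\delta_0-\rho_\ell)*u=F_1*\dots*F_\ell*Mu=0 .
\]
Expanding the product writes $u$ as a sum of convolutions, each containing at least one $\rho_i$. Since $W_1\subset W_i$, a derivative in $y$ can be put on this factor. Hence $\|\nabla_yu\|_{L^1(O')}\le C\delta^{-1}\|u\|_{L^1(O)}$. Derivatives of solutions are solutions, so we can iterate $|\alpha|$ times with $\delta$ a small multiple of $1/|\alpha|$. This proves \eqref{eq:analytic}.

By Fubini's theorem and the embedding $W^{p,1}(Y)\subset C(\overline Y)$, a.e.\ slice $u(\cdot,z)$ has a smooth representative, and for $r$ small
\[
\int_Z\sum_\alpha\frac{r^{|\alpha|}}{\alpha!}\sup_Y|\partial_y^\alpha u(\cdot,z)|\,dz\le C\|u\|_{L^1(G)}.
\]
Whenever the integrand is finite, the Taylor series of $u(\cdot,z)$ define its extension to $Y_r$. This gives \eqref{eq:slices}.
\end{proof}

The key step removes one factor from $M$.

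\begin{lemma}\label{lem:peel}
Let $h\in\calR(M,G)$. For a.e.\ $z\in Z$, the function $h(\cdot,z)$ agrees a.e.\ on $Y$ with a real analytic function. Let $g(\cdot,z)$ be obtained by applying $M_1$ to this analytic function. Then $g\in\calR(M_2\cdots M_\ell,G')$.
\end{lemma}
\begin{proof}
Choose $\theta<1$ with $\gamma':=\theta\gamma-(1-\theta)>0$. Take $r$ from Lemma \ref{lem:analytic}, and then $r',\varepsilon_0$ from Lemma \ref{lem:two}. Given $\varepsilon>0$, take $E$ and $v_j$ as in \eqref{eq:R}, and set
\[
E_z=\{y\in Y:(y,z)\in E\},\qquad Z_E=\{z\in Z:|Y\setminus E_z|\le\varepsilon_0\}.
\]
Then $|Z\setminus Z_E|\le\varepsilon/\varepsilon_0$. Lemma \ref{lem:two} on each slice, H\"older's inequality and \eqref{eq:slices} give
\[
\int_{Z_E}\|(v_{j+1}-v_j)(\cdot,z)\|_{r'}\,dz\le C\|v_{j+1}-v_j\|_{L^1(E)}^\theta\|v_{j+1}-v_j\|_{L^1(G)}^{1-\theta}\le C2^{-\gamma'j}.
\]
So for a.e.\ $z\in Z_E$, the functions $v_j(\cdot,z)$ converge uniformly on $Y_{r'}$ to a holomorphic function $f_E(\cdot,z)$, and
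\begin{equation}\label{eq:conv}
\int_{Z_E}\|(v_j-f_E)(\cdot,z)\|_{r'}\,dz\le C2^{-\gamma'j}.
\end{equation}
By \eqref{eq:R}, $f_E(\cdot,z)=h(\cdot,z)$ a.e.\ on $E_z$, for a.e.\ $z\in Z_E$.

Now take $\varepsilon=2^{-l}$, with corresponding sets $E^l$. For a.e.\ $z$ we have $\sum_l|Y\setminus E^l_z|<\infty$, so $z\in Z_{E^l}$ for large $l$. Since $\varepsilon_0<|Y|/2$, any two of the functions $f_{E^l}(\cdot,z)$ agree on a subset of $Y$ of positive measure. They therefore coincide, and they equal $h(\cdot,z)$ a.e.\ on $Y$. This proves the first claim.

The functions $M_1v_j$ are annihilated by $M_2\cdots M_\ell$, and $\|M_1v_j\|_{L^1(G')}\le C2^j$ by \eqref{eq:analytic}. By \eqref{eq:conv} and Cauchy's estimates, they converge to $g$ in $L^1(Y\times Z_{E^l})$ at the rate $2^{-\gamma'j}$. In particular $g$ is measurable. As $|Z\setminus Z_{E^l}|\to0$ and $\gamma'$ does not depend on $l$, the second claim follows.
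\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, sufficiency]
Write $L=TM$, where $T=\prod_i(w_i\cdot\partial-c_i)$ collects the transport factors. For $t>0$ let $D_t=\prod_iD_{i,t}$, where
\[
D_{i,t}u=\frac{e^{-c_it}u(\cdot+tw_i)-u}{t}=\frac1t\int_0^te^{-c_is}\big((w_i\cdot\partial-c_i)u\big)(\cdot+sw_i)\,ds .
\]
Thus $D_tu$ is a finite combination of translates of $u$. It is also the convolution of $Tu$ with a measure supported near $0$, and $D_tu\to Tu$ as distributions when $t\to0$.

\emph{Point 1.} Under (S), Theorem \ref{thm:general} shows that $k_x$ is a pointwise limit of solutions. On a bounded interval, the solutions of an ordinary differential equation form a finite dimensional space, which is closed for convergence in measure. So $k_x$ is a solution.

\emph{Point 2.} Here $L$ is a multiple of $T$. Suppose that some field with kernel $k$ satisfies (S). Then every $h\in\Hloc$ is a pointwise limit of solutions. On any $G\Subset\calD$ and for small $t$, the relation $D_tu=0$ a.e.\ passes to the limit. So $D_th=0$, and $t\to0$ gives $Lh=0$. Thus $\HL=\Hloc$, which gives both statements in view of Theorem \ref{thm:general}.

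\emph{Point 3.} Assume (K). Apply Lemmas \ref{lem:tikhonov} and \ref{lem:peel} with $\ell=1$, $M_1=L$ and $p=d$. Locally, each $h\in\calH$ agrees a.e.\ with an analytic function. For $K$ compact, the map $\calH\to L^\infty(K)$ is then bounded by the closed graph theorem. Since $\sigma=\sup_n|h_n|$ for a dense sequence $(h_n)$ in the unit ball of $\calH$, we get $\sigma\in L^\infty(K)$. Theorem \ref{thm:general} gives (S).

\emph{Point 4.} Up to a constant, $M=M_1\cdots M_\ell$ with $W_1\subset\dots\subset W_\ell$. Choose coordinates in which $W_i=\R^{p_i}\times\{0\}$, and cubes $G_\ell\Subset\dots\Subset G_0\Subset G\Subset\calD$ around a given point. We claim that
\begin{equation}\label{eq:claim}
g_0\in\calR(M,G_0)\cap L^1(G_0)\quad\Longrightarrow\quad Mg_0=0\text{ on }G_\ell .
\end{equation}
This is clear if $\ell=0$. Otherwise, repeated use of Lemma \ref{lem:peel} gives functions $g_i\in\calR(M_{i+1}\cdots M_\ell,G_i)$. On a.e.\ slice of $G_i$ parallel to $W_i$, the function $g_{i-1}$ has an analytic representative and $M_ig_{i-1}=g_i$. The last one, $g_\ell$, vanishes a.e.

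We show by induction that $M_i\cdots M_1g_0=g_i$ as distributions on a.e.\ $W_i$-slice of $G_\ell$. This holds for $i=1$; assume it for some $i<\ell$. On a.e.\ $W_{i+1}$-slice, $g_0$ is integrable, and $g_i$ is locally integrable because it has an analytic representative there. By Fubini's theorem the identity holds on a.e.\ such slice, and we can apply $M_{i+1}$ to it. For $i=\ell$, one more use of Fubini's theorem gives \eqref{eq:claim}.

Now assume (K) and let $h\in\Hloc$. By Lemma \ref{lem:tikhonov}, $h\in\calR(TM,G)$. For small $t$ it follows that $D_th\in\calR(M,G_0)$: use the functions $D_tv_j$, and intersect finitely many translates of $E$. By \eqref{eq:claim}, $MD_th=0$ on $G_\ell$, and $t\to0$ gives $Lh=0$ there. Hence $\HL=\Hloc$, and Theorem \ref{thm:general} concludes.
\end{proof}

\begin{remark}[Analytic coefficients]\label{rk:analytic}
Property (K) also implies $\sigma\in L^\infty_{loc}$ and (S) when $L$ is elliptic with real analytic coefficients. Indeed, only \eqref{eq:analytic} needs a new proof. Solutions are analytic (\cite{Hor}, Theorem 8.6.1). So the Banach space of solutions in $L^1(G)$ is the union over $n$ of the closed, convex, symmetric sets $\{u:\|\partial^\alpha u\|_{L^\infty(G')}\le n^{|\alpha|+1}\alpha!\text{ for all }\alpha\}$. By Baire's theorem, one of them contains a ball around $0$.
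\end{remark}

\subsection{Necessity of the conditions}
We assume, as we may, that $0\in\calD$. Let $B_n$ be the closed ball of radius $n$ centered at $0$. We allow complex valued solutions. A function annihilated by a factor of $L$ is a solution, and so are its real and imaginary parts.

\begin{definition}
A \emph{defective series} is a sequence $(u_n)_{n\ge1}$ of Borel solutions on $\R^d$ such that, for a.e.\ $x$,
\begin{equation}\label{eq:defective}
\sum_nn^2|u_n(x)|\big(1+\|u_n\|_{L^1(B)}\big)<\infty\quad\text{for every ball }B,
\end{equation}
and such that $h=\sum u_n$ is locally integrable but is not a solution on $\calD$.
\end{definition}

\begin{lemma}\label{lem:series}
If there is a defective series, then some kernel satisfies \textup{(K)} and $\HL\ne\Hloc$.
\end{lemma}
\begin{proof}
Taking real or imaginary parts, we may assume that the $u_n$ are real. Setting them to $0$ on a Borel null set, we may assume \eqref{eq:defective} for all $x$. Let $k=\sum n^2u_n\otimes u_n$. For each $x$ the series defining $k_x$ converges in $\Lloc$, so (K) holds. Finally $h=\sum n^{-1}(nu_n)$ belongs to $\calH$.
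\end{proof}

\begin{lemma}\label{lem:char}
If an irreducible factor $Q$ of $P$ is not subspace elliptic, then there is a defective series.
\end{lemma}
\begin{proof}
The function $h$ will be a smooth solution cut off along a characteristic hyperplane.

\emph{Step 1: roots of $Q$.} There is a real $\nu$ with $Q_m(\nu)=0$ and $\nu\cdot\nabla Q\not\equiv0$, and a real $\nu'$ with $Q_m(\nu')\ne0$. Use linear coordinates $s=\nu\cdot x$, $y=\nu'\cdot x$ and $z\in\R^{d-2}$, with dual variables $(\tau,\xi,\eta)$, and write $x'=(y,z)$. Then $Q$ depends on $\tau$, $Q_m(1,0,0)=0$ and $Q_m(0,1,0)\neq0$. Write $P=\sum_{l\le b}P_l(\xi,\eta)\tau^l$ with $P_b\neq0$, so that $b\ge1$.

Since $Q$ is irreducible and depends on $\tau$, it is coprime to $P_b$. Their resultant in $\xi$ is thus a nonzero polynomial in $(\tau,\eta)$. Fix $\eta$ for which it is a nonzero polynomial in $\tau$. Then for large $|\tau|$, no root $\xi$ of $Q(\tau,\xi,\eta)$ is a root of $P_b(\xi,\eta)$.

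As $\tau\to\infty$, the polynomial $w\mapsto\tau^{-m}Q(\tau,\tau w,\eta)$ tends to $Q_m(1,w,0)$, which has a zero of finite order $\mu\ge1$ at $0$. By Rouch\'e's theorem, for $\delta$ small and $|\tau|$ large, $Q(\tau,\cdot,\eta)$ has exactly $\mu$ roots $\xi_j(\tau)$ in $|\xi|\le\delta|\tau|$, and they are $o(|\tau|)$. For $q\in\mathbb Z$ and $R$ large, set
\[
\Gamma(\tau,x')=\tau^qe^{\eta\cdot z}\sum_{j=1}^\mu e^{\xi_j(\tau)y}=\sum_{l\in\mathbb Z}c_l(x')\tau^l,\qquad|\tau|\ge R .
\]
By the residue formula for symmetric functions of roots, $\Gamma$ is holomorphic in $\tau$ and entire in $x'$. This justifies the Laurent expansion. We have $Q(\tau,\partial_{x'})\Gamma=0$. Also $P_b(\partial_{x'})\Gamma\not\equiv0$, because distinct exponentials are linearly independent. We can therefore choose $q$ so that $P_b(\partial_{x'})c_{-1}\not\equiv0$.

From now on, all bounds are locally uniform in $x'\in\C^{d-1}$, so they also hold for derivatives in $x'$. For every $\varepsilon>0$ we have $|\Gamma|\le C_\varepsilon e^{\varepsilon|\tau|}$. Cauchy's estimates then give, for every $\varepsilon>0$,
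\begin{equation}\label{eq:cl}
|c_l|\le C_\varepsilon\varepsilon^l/l!,\qquad|c_{-l}|\le CR^l\qquad(l\ge0).
\end{equation}

\emph{Step 2: the function $h$.} Set
\[
J(s,x')=\frac1{2\pi i}\oint_{|\tau|=R}e^{\tau s}\Gamma(\tau,x')\,d\tau=\sum_{l\ge0}c_{-l-1}(x')\frac{s^l}{l!},\qquad h=\one_{\{s>0\}}J .
\]
Then $J$ is an entire solution and $|J|\le Ce^{R|s|}$. By the jump formula, $Lh=\sum_{l<b}\delta_0^{(l)}(s)\otimes\beta_l(x')$ with $\beta_{b-1}=P_b(\partial_{x'})c_{-1}$. This is a nonzero entire function, so $h$ is not a solution on any neighbourhood of $0$.

\emph{Step 3: approximating solutions.} We use the Gaussian-damped sinc kernel of sampling theory, $\kappa_n(s)=e^{-ns^2}\sin(ns)/(\pi s)$. It is entire and
\begin{equation}\label{eq:kappa}
|\kappa_n(s+it)|\le ne^{n(|t|+t^2-s^2)}\qquad(s,t\in\R).
\end{equation}
Define
\begin{equation}\label{eq:vn}
v_n(s,x')=\sum_{l\ge0}c_l(x')\kappa_n^{(l)}(s)+\int_0^\infty\kappa_n(s-t)J(t,x')\,dt .
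\end{equation}
By \eqref{eq:cl} and Cauchy's estimates, for every $\rho>0$,
\begin{equation}\label{eq:first}
\sum_{l\ge0}|c_l\,\kappa_n^{(l)}(s)|\le C_\rho\sup_{|w-s|\le\rho}|\kappa_n(w)|,
\end{equation}
where $C_\rho$ is independent of $n$ and $s$. So $v_n$ is smooth, and for $\operatorname{Re}\tau>R$ each derivative of $v_n$ is integrable against $e^{-\tau s}ds$. The two-sided Laplace transform of $v_n$ in $s$ is $\widehat\kappa_n(\tau)\Gamma(\tau,x')$, where $\widehat\kappa_n(\tau)=\int e^{-\tau s}\kappa_n(s)\,ds$. It is annihilated by $Q(\tau,\partial_{x'})$. Hence $Q(\partial)v_n=0$.

\emph{Step 4: rates.} Locally uniformly, the integral in \eqref{eq:vn} is $O(n)$. With \eqref{eq:kappa} and \eqref{eq:first}, this gives $\sup_B|v_n|=O(e^{\varepsilon n})$ for every ball $B$ and every $\varepsilon>0$.

Now fix a point with $s\ne0$. Taking $\rho$ small in \eqref{eq:first} shows that the series in \eqref{eq:vn} is exponentially small in $n$. If $s<0$, so is the integral. If $s>0$, the integral differs by an exponentially small amount from
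\[
\int_\R\kappa_n(s-t)J(t,x')\,dt=\frac1{2\pi i}\oint_{|\tau|=R}\widehat\kappa_n(\tau)e^{\tau s}\Gamma(\tau,x')\,d\tau .
\]
Moreover, uniformly on $|\tau|=R$,
\[
\widehat\kappa_n(\tau)=\frac1{\sqrt{4\pi n}}\int_{-n}^ne^{-(\omega+i\tau)^2/4n}\,d\omega=1+O(e^{-n/5}).
\]
In both cases $v_n(x)-h(x)=O(e^{-cn})$ for some $c=c(x)>0$. So $u_n=v_n-v_{n-1}$, with $v_0=0$, is a defective series.
\end{proof}

Subspace elliptic factors are handled by Runge approximation on nowhere dense sets.

\begin{lemma}\label{lem:runge}
Let $Q$ be subspace elliptic with $p=\dim W(Q)\ge2$, let $\nu\in\R^d\setminus W(Q)^\perp$, and let $A\subset\R$ be compact and nowhere dense. On any compact subset of $\{x:\nu\cdot x\in A\}$, every continuous function is a uniform limit of smooth solutions of $Q(\partial)u=0$ on $\R^d$.
\end{lemma}
\begin{proof}
Choose linear coordinates $(y,z)\in\R^p\times\R^{d-p}$ with $W(Q)=\{z=0\}$ and $\nu\cdot x=y_1$. Then $Q(\partial)$ is an elliptic operator in $y$, and it commutes with multiplication by polynomials in $z$. By Weierstrass' theorem, it suffices to approximate a polynomial $f(y)$ on $A\times[-R,R]^{p-1}$.

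Let $Y'=(-R-1,R+1)^{p-1}$ and $a\in A$. The Cauchy--Kovalevskaya theorem gives a solution near $\{a\}\times\overline{Y'}$ which equals $f$ on this set. It is $\varepsilon$-close to $f$ on $I_a\times Y'$, for some open interval $I_a\ni a$. As $A$ is compact and nowhere dense, it is covered by finitely many bounded open intervals $I'_l$ with disjoint closures, each contained in some $I_a$. We obtain a solution on $O=\bigcup_lI'_l\times Y'$ which is $\varepsilon$-close to $f$. Since $p\ge2$, the complement of $O$ is connected, and the Lax--Malgrange theorem applies.
\end{proof}

For the next two lemmas, fix disjoint compact nowhere dense sets $A_1,A_2,\dots$ which cover almost all of $\R$. Fix also a real polynomial $f$ with $Lf(0)\ne0$. Testing against a single $\varphi$ gives an $\varepsilon>0$ such that no function $h$ with $|h-f|\le\varepsilon$ a.e.\ on $B_1$ is a solution on $\calD$.

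\begin{lemma}\label{lem:cross}
Suppose that $P$ has two subspace elliptic factors $Q_1,Q_2$ whose spaces $W_1,W_2$ have dimension at least $2$, and that neither space contains the other. Then there is a defective series.
\end{lemma}
\begin{proof}
The construction alternates between two families of slabs, in the manner of Sierpi\'nski's decomposition of the plane. Take $\nu_1\in W_1^\perp\setminus W_2^\perp$ and $\nu_2\in W_2^\perp\setminus W_1^\perp$. Lemma \ref{lem:runge} lets us choose successively smooth functions $a_1,b_1,a_2,b_2,\dots$ with $Q_1(\partial)a_i=0$, $Q_2(\partial)b_j=0$ and
\begin{align*}
|a_i+b_j-f|&\le\varepsilon\quad\text{on }B_i\cap\{\nu_2\cdot x\in A_j\}\text{ for all }j<i&&\text{(choice of $a_i$)},\\
|a_i+b_j-f|&\le\varepsilon\quad\text{on }B_j\cap\{\nu_1\cdot x\in A_i\}\text{ for all }i\le j&&\text{(choice of $b_j$)}.
\end{align*}
At each step the function to be approximated is continuous, since it is prescribed on finitely many disjoint compact sets. Put
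\[
u_{2i-1}=\one_{A_i}(\nu_1\cdot x)\,a_i,\qquad u_{2j}=\one_{A_j}(\nu_2\cdot x)\,b_j .
\]
These are solutions because $\nu_1\perp W_1$ and $\nu_2\perp W_2$. Almost every $x$ lies in exactly one cell $\{\nu_1\cdot x\in A_i,\ \nu_2\cdot x\in A_j\}$. There at most two of the $u_n$ are nonzero, so \eqref{eq:defective} holds and $h=a_i+b_j$. On $B_n$ we have $|h-f|\le\varepsilon$ a.e., except on the finitely many cells with $\max(i,j)<n$. So $h\in L^\infty_{loc}$, and the case $n=1$ shows that $h$ is not a solution on $\calD$.
\end{proof}

\begin{lemma}\label{lem:lacunary}
Suppose that $P$ has a subspace elliptic factor $Q$ with $\dim W(Q)\ge2$. Then there is a kernel such that every $k_x$ is locally integrable, $\HL$ is dense and $\HL\ne\Hloc$.
\end{lemma}
\begin{proof}
Take $\nu\notin W(Q)^\perp$ and $F_n=B_n\cap\{\nu\cdot x\in A_1\cup\dots\cup A_n\}$. We construct real smooth solutions $v_n$ on $\R^d$ such that, on $F_n$,
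\[
|v_n-f|<\varepsilon,\qquad|v_{n+1}-v_n|\le\varepsilon_n:=2^{-n}\Big(1+\max_{i\le n}\|v_i\|_{L^1(B_i)}\Big)^{-1}.
\]
Lemma \ref{lem:runge} provides $v_1$. Given $v_n$, extend $v_n-f$ from $F_n$ to a real continuous function $g$ on $F_{n+1}$ with the same supremum norm. Then approximate $f+g$ closely enough by Lemma \ref{lem:runge}, and take the real part.

On $F=\bigcup F_n$, whose complement is null, $v_n$ converges to a function $h$ with $|h-f|\le\varepsilon$. So $h$ is locally integrable and is not a solution on $\calD$. Set $h$ and all the $v_n$ to $0$ outside $F$, and let
\[
r_n=v_n-h,\qquad k=h\otimes h+\sum_nr_n\otimes r_n .
\]
Since $|r_n|\le2\varepsilon_n$ on $F_n$, we have $|r_n(x)|(1+\|r_n\|_{L^1(B)})=O(2^{-n})$ for every $x$ and every ball $B$. Thus $k$ is a kernel and every $k_x$ is locally integrable. The functions $v_n=h+r_n$ lie in $\HL$, and $\|N^{-1}\sum_{n\le N}v_n-h\|_\calH\le N^{-1/2}$. So the closure of $\HL$ contains $h$ and all the $r_n$, and therefore equals $\calH$.
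\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}, necessity]
We begin with two observations.

(A) Suppose that $\HL$ is dense and that $h\in\calH$ is not a solution. By Section \ref{sub:fields} and Theorem \ref{thm:general}, both $k$ and $k+h\otimes h$ are kernels of centered fields satisfying (S). Their sections at $x$ differ by $h(x)h$, so one of them violates (K).

(B) Suppose that $W(Q)\ne\R^d$ for an irreducible factor $Q$ of $P$. Take $\nu\ne0$ orthogonal to $W(Q)$, a zero $\zeta$ of $Q$, and $I_n=(2^{-n-1},2^{-n})$. The solutions $u_n=4^n\one_{I_n}(\nu\cdot x)\operatorname{Re}e^{\zeta\cdot x}$ are carried by disjoint sets, so $k=\sum u_n\otimes u_n$ satisfies (K). The function $\sum2^{-n}u_n\in\calH$ is not integrable near $0$, and hence neither is $\sigma$.

\emph{Point 4.} If the condition fails, Lemma \ref{lem:char} or Lemma \ref{lem:cross} gives a defective series. Lemma \ref{lem:series} then gives a kernel with (K) and $\HL\ne\Hloc$. Since (K) makes $\HL$ dense, Point 2 of Theorem \ref{thm:general} provides the counterexample.

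\emph{Point 3.} If $P$ is not elliptic, then some irreducible factor $Q$ has $W(Q)\neq\R^d$ or is not subspace elliptic. In the first case, (B) gives a kernel with (K) and $\sigma\notin\Lloc$. In the second case the kernel used for Point 4 has these two properties, by Point 3 of Theorem \ref{thm:general}. By Lemma \ref{lem:gauss}, a centered Gaussian field with this kernel violates (S).

\emph{Point 2.} Suppose that some irreducible factor is not a transport factor. Lemma \ref{lem:lacunary}, or Lemmas \ref{lem:char} and \ref{lem:series}, give a kernel with locally integrable sections, $\HL$ dense, and some $h\in\Hloc\setminus\HL$. Both kernels in (A) then have locally integrable sections, so the implication fails. Moreover, by Theorem \ref{thm:general}, $k$ is the kernel of two centered fields with locally integrable paths, of which only one satisfies (S).

\emph{Point 1.} Let $d\ge2$. By Point 2 we may assume that $P$ has a transport factor $Q$. Then $W(Q)\ne\R^d$, and we apply (A) to the kernel in (B).
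\end{proof}

\section{Random fields and the 3 dimensional wave equation}\label{sec:wave}
The main application in \cite{HNR} is the operator $\Box=\partial_t^2-\Delta$ on $\R\times\R^3$. For this operator there is an elementary defective series, whose size can be prescribed. Write $s=t-x_1$ and $r=t+x_1$, so that $\Box=4\partial_s\partial_r-\partial_2^2-\partial_3^2$.

\begin{proposition}\label{prop:wave}
Let $w:(0,\infty)\to[1,\infty)$ be continuous and nonincreasing, with $\int_0^1w=\infty$. There is a kernel $k$ on $\R^4$ whose sections are $C^\infty$ solutions of $\Box u=0$, which satisfies
\[
\sigma\le\sqrt2\,(|r|+2x_2^2)\,w(s)\ \text{ for }s>0,\qquad\sigma=0\ \text{ for }s\le0,
\]
and which is the covariance of three centered fields with the following properties.
\begin{enumerate}
\item[(i)] All the paths of the first are $C^\infty$ solutions.
\item[(ii)] The paths of the second are locally integrable, and a.s.\ are not solutions.
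\item[(iii)] The third is Gaussian, and a.s.\ its paths are not locally integrable.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $s_n\downarrow0$ with $w(s_n)\ge n+1$ and $\int_{s_{n+1}}^{s_n}w>n+1$. Choose $\phi_n\in C_c^\infty(s_{n+1},s_n)$ with $0\le\phi_n\le w/(n+1)$ and $\int\phi_n=1$. With $\phi_0=0$ and $s_0=\infty$, set
\[
g_n(s)=\int_{-\infty}^s(\phi_n-\phi_{n-1}),\qquad u_n=r\,g_n(s)+2x_2^2\,g_n'(s),\qquad k=\sum_{n\ge1}n^2u_n\otimes u_n .
\]
We have $\Box u_n=4g_n'-4g_n'=0$. The function $g_n$ is supported in $(s_{n+1},s_{n-1})$, and $n|g_n|\le w$, $n|g_n'|\le w$. At any point, at most two of the $u_n$ are nonzero. This gives the bound on $\sigma$, and shows that each section of $k$ is a finite combination of the $u_n$. The field \eqref{eq:atoms} with $f_n=nu_n$ satisfies (i).

The series $\sum u_n$ telescopes to $h=r\one_{\{s>0\}}$, which therefore lies in $\Hloc$. Since $\Box h=4\delta_0(s)\neq0$, Point 2 of Theorem \ref{thm:general} gives (ii). Point 3 of that theorem then shows that $\sigma\notin\Lloc$, and Lemma \ref{lem:gauss} gives (iii).
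\end{proof}
For $w(s)=\max(1,1/s)$, the function $\sigma$ is locally in weak $L^1$, and so in $L^p_{loc}$ for every $p<1$. None of these spaces can therefore replace $\Lloc$ in \eqref{eq:HNR}.

\section{Conclusion and perspectives}\label{sec:ccl}
Without an assumption on $\sigma$, condition (K) splits into two conditions on the RKHS. The density of $\HL$ says that some field solves the equation. The equality $\HL=\Hloc$ says that all the fields with locally integrable paths do. For scalar operators with constant coefficients, Theorem \ref{thm:class} shows that the factorization of the symbol determines exactly when the simpler condition (K) can still be used.

For variable coefficients, Theorem \ref{thm:general} and Remark \ref{rk:analytic} apply, but we have no classification; elliptic operators with smooth, nonanalytic coefficients are a natural next case. We have not treated systems. Finally, the functions in Lemma \ref{lem:lacunary} are modified on a null set, as the distributional framework permits. We do not know whether, for elliptic operators, the implication in Point 2 of Theorem \ref{thm:class} can fail for a field whose paths are classical solutions everywhere.

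\end{document}
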